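\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ex}[thm]{Example}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\hh}{{\mathrm H}}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}

\title{The Severi problem for special abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider any primitively polarized abelian surface with no elliptic curves of degree at most $2$. We prove that the curves of geometric genus $g\geq 8$ in the polarizing class, whose normalizations do not factor through a nontrivial isogeny, form an irreducible family. On a simple abelian surface this holds for all $g\geq3$. An elliptic curve of degree $2$ can produce arbitrarily many components.
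\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field is $\cc$.

The Severi problem asks for the irreducible components of the space of curves of given class and geometric genus on a surface. Harris solved it for the plane \cite{Ha86}; for K3 surfaces, see \cite{BL21} and the references there. For abelian surfaces the question was raised by Knutsen, Lelli-Chiesa and Mongardi \cite{KLM19}, and Zahariuc \cite{Za22} answered it for a \emph{general} primitively polarized surface. For a prescribed abelian surface, the irreducibility results known to us come from higher order very ampleness and require the number of nodes to be small \cite{De20}. The purpose of this paper is to remove the generality assumption from Zahariuc's theorem.

Let $A$ be an abelian surface, $\beta$ an ample class, and $d=\beta^2/2$. Let $V_g(A,\beta)$ be the space of maps $f:C\to A$ of class $\beta$, birational onto their images, from smooth connected curves of genus $g$. (In \cite{Za22} the maps are also unramified. This is a dense open condition, by Lemma \ref{general}.) Let $V^\circ_g(A,\beta)$ be the open and closed subspace where $f$ is surjective on $\hh_1(-,\zz)$, or equivalently, factors through no nontrivial isogeny. By \cite[Theorem 1.1]{Za22}, $V^\circ_g(A,\beta)$ is nonempty and irreducible if $(A,\beta)$ is general of type $(1,d)$ and $3\leq g\leq d+1$.

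\begin{thm}\label{main}
Let $(A,\beta)$ be any polarized abelian surface such that $\beta\cdot F\geq3$ for every elliptic curve $F\subset A$. Assume that $g\geq8$, or that $A$ is simple and $g\geq3$.
\begin{enumerate}
\item If $\beta$ is primitive and $g\leq d+1$, then $V_g^\circ(A,\beta)$ is nonempty and irreducible.
\item For arbitrary $\beta$, the space $V_g^\circ(A,\beta)$ has at most as many irreducible components as its counterpart on a general polarized abelian surface of the same type, and is nonempty if the latter is.
\end{enumerate}
\end{thm}

For primitive $\beta$, let $\Sigma_g$ be the set of isogenies $\theta:A'\to A$ such that $\beta=\theta_*\beta'$ for a class $\beta'$ with $\beta'^2\geq2g-2$. Then $V_g(A,\beta)$ is the disjoint union of the images $V_g(A,\beta;\theta)$ of the spaces $V^\circ_g(A',\beta')$, cf.\ \cite[\S2.1]{Za22}. Applying Theorem \ref{main} to each $(A',\beta')$ gives the following.

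\begin{cor}
Let $\beta$ be primitive and $3\leq g\leq d+1$. For \emph{every} simple abelian surface,
$$V_g(A,\beta)=\bigsqcup_{\theta\in\Sigma_g}V_g(A,\beta;\theta)$$
is the decomposition into irreducible components. For arbitrary $A$ and $g\geq8$, the piece $V_g(A,\beta;\theta)$ is an irreducible component whenever $A'$ contains no elliptic curve of $\beta'$-degree at most $2$.
\end{cor}

The bound $\beta\cdot F\geq3$ is sharp. If $\beta\cdot F=1$, then $V_g(A,\beta)$ is empty for $g\geq 2$, since $C\to A/F$ would be an isomorphism. If $\beta\cdot F=2$, irreducibility can fail.

\begin{ex}
Let $A=E\times F$ with $\mathrm{Hom}(E,F)=0$, and $\beta=2[E]+b[F]$ with $b$ odd. Let $g=2b+1-\delta$ with $0\leq 2\delta<b$. We claim that $V^\circ_g(A,\beta)$ has at least $\lfloor\delta/2\rfloor+1$ components. Since $g>d/2+1$, we have $V_g^\circ=V_g$. For $f=(x,y)\in V_g$, the map $x:C\to E$ is a double cover, with involution $\iota$ say, and $y+y\circ\iota$ is constant. So $y$ sends the ramification points of $x$ into a coset of $F[2]$, and the resulting partition of $2g-2$ is locally constant on $V_g$. Let $\lambda_1,\dots,\lambda_4$ be the branch points of $F\to F/\pm1=\pp^1$. For $0\leq k\leq\delta/2$, choose $E\to\pp^1$ of degree $b$ with $k$ double points over $\lambda_1$, with $\delta-k$ double points over $\lambda_2$, and otherwise unramified over the $\lambda_i$. The normalization of $E\times_{\pp^1}F$ lies in $V_g$ and has partition $(b-2k,\,b-2\delta+2k,\,b,\,b)$.
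\end{ex}

We leave open the range $3\leq g\leq7$ on non-simple surfaces, apart from Proposition \ref{genus3}. We also do not determine the number of components on a general surface in part (2).

The proof specializes a general surface to $A$. The limit of an irreducible Severi variety is connected in codimension one, but when $\mathrm{NS}(A)$ jumps it typically has many extra components, parametrizing trees of curves. We show that the curves in a tree can be merged step by step into a single curve, and that the resulting component of $V^\circ_g(A,\beta)$ is independent of all choices (\S\ref{sec:spec}). The delicate choice is the ramification point of $C\to A/F$ at which an elliptic curve parallel to $F$ is attached to $C$. It is treated in \S\ref{sec:ram}, which is not needed when $A$ is simple.

Several ideas are borrowed. Deducing irreducibility from connectedness and an analysis in codimension one is the strategy of Bruno and Lelli-Chiesa \cite{BL21}, where an analogue of Lemma \ref{general}(2) also appears. Exchanging pairs of isogenies through genus $2$ covers, and following the divisor on which a given node persists, are devices from \cite{Za22}. The use of periods near the boundary is in the spirit of \cite{CDF23}.

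\section{Local structure of Severi varieties}

\subsection{Period equations}\label{ss:periods}
Let $f:C\to A$ be a nonconstant stable map of genus $g\geq2$ whose dual graph has at most one cycle. Then $C$ is a stable curve, and near a node $e$ its Kuranishi family has the form $uv=t_e$. Choose a symplectic basis $a_i,b_i$ for a nearby smooth curve, made of symplectic bases for the components of $C$ and, if there is a cycle, a vanishing cycle $a_0$ and a loop $b_0$.

Let $x,y$ be linear coordinates on the universal cover of $A$. The forms $dx,dy$ extend uniquely over the Kuranishi family with constant $a$-periods. The germ $\mathcal M$ at $f$ of the space of stable maps is the product of $A$ with the locus where the $2g$ $b$-periods are also constant. The extended forms have no residues, so near $e$ we may write
$$(x,y)=\text{const}+\sum_{k\geq1}(A_ku^k+A'_kv^k),$$
with coefficients holomorphic on the Kuranishi space. The integral of $x\,dy$ over the vanishing cycle is $2\pi i\,t_es_e$, where
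$$s_e=\sum_{k\geq1}k\,t_e^{k-1}A'_k\wedge A_k.$$
Let $\Gamma$ be a component of $C$. By Stokes' theorem, the sum of $\pm t_es_e$ over the branches of nodes on $\Gamma$ is a constant multiple of Riemann's bilinear expression in the periods of $dx,dy$ on $\Gamma$. This is a linear combination of our $2g$ equations, nontrivial unless $\Gamma$ is contracted. Thus
\begin{equation}\label{kirchhoff}
\sum_{e\in\Gamma}\pm\,t_es_e=0
\end{equation}
on $\mathcal M$, and identically if $\Gamma$ is contracted. Summing over $\Gamma$ shows that one equation is redundant, so all components of $\mathcal M$ have dimension at least $g$.

Let $\mathcal Z\subset\mathcal M$ be the closure of the locus of smooth sources. By \eqref{kirchhoff}, $s_e=0$ on $\mathcal Z$ for each separating node. In particular, if $f\in\mathcal Z$, the two branches at a separating node are never transverse in $A$.

\begin{lem}\label{ambient}
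Assume that the contracted components are smooth rational, and that $f$ immerses the normalizations of the others. If there is a cycle, assume that the tangent lines at its nodes are not all parallel. Then $\mathcal M$ is cut out by \eqref{kirchhoff} in a smooth germ $\mathcal N$, on which the $t_e$ are part of a coordinate system. Their common zero locus parametrizes the deformations of $f$ preserving all nodes.
\end{lem}

\begin{proof}
Let $\Gamma$ be a normalized non-contracted component. Along deformations of $\Gamma$, the differential of its $b$-periods is dual to $\hh^0(\Omega_A)\otimes\hh^0(K_\Gamma)\to\hh^0(2K_\Gamma)$. By the base point free pencil trick, or trivially in genus one, the kernel is spanned by $dx\otimes dy-dy\otimes dx$, which corresponds to \eqref{kirchhoff}. The two $b_0$-periods can be varied independently by moving the nodes of the cycle. Define $\mathcal N$ by these two equations and by $2g(\Gamma)-1$ equations complementary to \eqref{kirchhoff} for each $\Gamma$.
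\end{proof}

So $\mathcal M$ is smooth of dimension $g$ at an immersion of a smooth curve. A tangent vector corresponds to the \emph{normal form} $\eta=\delta x\,dy-\delta y\,dx\in\hh^0(K_C)$. The same equations show that, in a family of polarized abelian surfaces, the space of such immersions is smooth over the base.

Whenever an elliptic curve $F\subset A$ is given, we take $x$ constant along $F$, and also write $x:A\to A/F$. If $f\in\mathcal Z$, a connected component $\Theta$ of a fiber of $x\circ f$ has a \emph{local degree}: the degree with which a neighborhood of $\Theta$ in a nearby smooth curve covers a disc. If it is $1$, then $\Theta$ has genus zero. If it is $2$, the covering involution extends to $\Theta$, and the ramification points tend to its fixed points.

\subsection{Blocks}

\begin{lem}\label{general}
Let $X$ be an irreducible component of $V_g(A,\beta)$, $g\geq2$, and let $F\subset A$ be an elliptic curve in (3) and (4).
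\begin{enumerate}
\item $\dim X=g$. The general member is an immersion, non-hyperelliptic if $g\geq3$. If $g=2$, then $X$ is a single translation orbit.
\item If $g\neq3$, then $V_g(A,\beta)$ is smooth in codimension one.
\item If $g\geq3$, then for a general member, $C\to A/F$ has $2g-2$ distinct branch points.
\item If $g\geq5$, then for a general member, no zero of $dx$ has the same image in $A$ as another point of $C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R$ be the ramification divisor of $f$. The normal sheaf $N_f$ is an extension of $K_C(-R)$ by a torsion sheaf of length $\deg R$. At a general point of a subvariety of $V_g$, the tangent space injects into $\hh^0(K_C(-R))$ \cite{AC81,DS17}. Hence $\dim X=g$ and $R=0$ generically. Hyperelliptic curves are rigid up to translation, since they give rational curves on the Kummer surface \cite{Pi89}. This proves (1). If $g\geq4$, the general point of a divisor is therefore non-hyperelliptic with $h^0(K_C-R)\geq g-1$. So $\deg R\leq1$ and $h^0(N_f)=g$, proving (2).

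A persistent multiple zero $z$ of $dx$ would force $(\eta/dy)'(z)=0$ for all $\eta$. Two zeros $z,z'$ persistently in one fiber would force $(\eta/dy)(z)=(\eta/dy)(z')$. Since $K_C$ is very ample, (3) follows.

For (4) we use the symplectic form on a generalized Kummer variety, an idea from \cite{KLM19}. Suppose that $dx(z)=0$ and $f(z)=f(q)$, $q\neq z$, on the general member. Requiring $f(z)=0$ leaves a family of dimension $g-2$ whose normal forms vanish on $2z+q$. Hence $|2z+q|$ is a pencil $\phi$ of degree $3$, and the normal forms fill $\hh^0(K_C-2z-q)$. The fibers $p_1+p_2+p_3$ of these pencils are parametrized by a $\pp^1$-bundle, and satisfy $\sum f(p_i)=0$. Mumford's $2$-form $\sum_i(dx\wedge dy)(p_i)$ on this bundle \cite{Mu68} is pulled back from the base and vanishes on the section $2z+q$, so it is zero. It is symplectic on the fourfold of triples with sum zero, so $(f(p_1),f(p_2),f(p_3))$ has rank at most $2$. One direction comes from the pencil itself, so the vectors $(\eta(p_1),\eta(p_2),\eta(p_3))$ span at most a line. Thus all ratios of normal forms are functions of $\phi$. This gives $3(g-3)\leq2g-5$, that is, $g\leq4$.
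\end{proof}

\begin{defn}
A \emph{block} is an irreducible component of some $V_g(A,\gamma)$ with $g\geq2$, or the family of translates of an isogeny onto an elliptic curve $F\subset A$. Blocks of the second kind are \emph{elliptic}, and \emph{parallel} to $F$. A block has a genus, a class, and a lattice $f_*\hh_1(C,\zz)$. For a non-elliptic block $X$, let $e_F(X)$ be the degree of $C\to A/F$ divided by the index of the image of $\hh_1(C,\zz)$.
\end{defn}

We often use the same letter for a block and a member of it. An ordered pair $(F_1,F_2)$ of parallel elliptic blocks with lattices $\Lambda_1,\Lambda_2$ is a \emph{splitting} of $(L,m)$ if $L=\Lambda_1+\Lambda_2$ and $m=[L:\Lambda_1]+[L:\Lambda_2]$. Let $H(L,m)$ be the space of genus $2$ covers $T\to\cc/L$ of degree $m$, surjective on $\hh_1$, up to translation. It is an irreducible curve, having $F_1\cup F_2$ as a limit for every splitting \cite{GK87,Ka03}, \cite[\S3.2]{Za22}. In this limit, the two ramification points tend to the node. The Weierstrass points tend to the nonzero $2$-torsion points of $F_1$ and $F_2$, the node being the origin.

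\begin{lem}\label{balanced}
For $m\geq2$ there is a splitting, which we call \emph{balanced}, and a loop in $H(L,m)$ based near it, whose monodromy is the transposition of a Weierstrass point on $F_1$ with one on $F_2$.
\end{lem}

\begin{proof}
Take $\Lambda_1=L$ and $L/\Lambda_2$ cyclic of order $m-1$. Let $K$ be the kernel of $p:\hh_1(T,\zz)\to L$. Homologically marked covers inducing $p$ are parametrized, through their period matrices, by a half plane minus a discrete set. So the transvection along any primitive $a\in K$ is a monodromy. It transposes the two Weierstrass points whose difference is $a$ mod $2$. As neither $\Lambda_i$ lies in $2L$, the plane $K/2K$ is neither of the planes $\hh_1(F_i,\zz/2)$, and we can choose $a$ outside both.
\end{proof}

\subsection{Joints}

\begin{defn}
A \emph{configuration} is a stable map with at most one cycle, whose normalized non-contracted components are immersed members of blocks, such that the nodes on the cycle are transverse and each separating node belongs to a \emph{joint} of one of the following kinds.
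\begin{enumerate}
\item A \emph{tangential joint} is a node between non-contracted components with contact of order $2$. We also allow order $3$ if the components have genera $2$ and $1$.
\item An \emph{$n$-fold joint}, $n=3,4,5$, is a contracted $\pp^1$ with separating nodes $\zeta_1,\dots,\zeta_n$, at which it meets non-contracted components with tangent vectors $v_1,\dots,v_n$, no three of them parallel. We require the skew matrix
$$Q_{ij}=\frac{v_i\wedge v_j}{(\zeta_i-\zeta_j)^2}$$
to have rank $2,2,4$ respectively. For $n=3$, no two of the components may be parallel elliptic curves.
\end{enumerate}
A \emph{necklace} is a stable map without contracted components, whose normalized components are members of blocks, and whose dual graph is a cycle (possibly a loop).
\end{defn}

For $n=4$ and no three $v_i$ parallel, \emph{the zeros of $\Pf Q$ as a function of the cross-ratio are simple}. Indeed, $\Pf Q=\sum_{k=1}^3c_k/P_k^2$, where $\sum c_k=0$ and $\sum P_k=0$ are the Pl\"ucker relations for the $v_i$ and the $\zeta_i$, and the $c_k$ are not all zero. At a multiple zero, $(c_k)$ would be proportional to $(P_k^3)$, whereas $\sum P_k^3=3P_1P_2P_3\neq0$. If $v_3$ and $v_4$ are parallel, the only zero is the harmonic position $(\zeta_i)=(1,-1,0,\infty)$.

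\begin{prop}\label{smoothing}
At a configuration, $\mathcal Z$ is nonempty and smooth of dimension $g$. Moreover, on $\mathcal Z$:
\begin{enumerate}
\item at a node on the cycle, or a tangential joint of order $2$, $t_e$ is a coordinate;
\item at a $3$-fold or $5$-fold joint, $t_i=r\sigma_i$, where $r$ is a coordinate and $(\sigma_i)$ spans $\ker Q$ along $r=0$;
\item at a $4$-fold joint, the ideal of the $t_i$ is generated by two coordinates, and to first order $(t_i)$ ranges over $\ker Q$.
\end{enumerate}
If the configuration has a non-elliptic block, or is a single joint, or is a necklace, then $\mathcal Z$ is the germ of the closure of a block, \emph{the block of the configuration}.
\end{prop}

\begin{proof}
We list equations for $\mathcal Z$ in $\mathcal N$. On the cycle the $s_e$ are units, and \eqref{kirchhoff} expresses all the $t_e$ as unit multiples of one of them.

On the contracted component of an $n$-fold joint, comparing principal parts gives
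\begin{equation}\label{bubble}
(x,y)=\text{const}+\sum_j\frac{t_jv_j}{\zeta-\zeta_j}+O(t^2),
\end{equation}
where $t=(t_1,\dots,t_n)$. So $s=\pm Qt+O(t^2)$, and $\sum t_is_i=0$ identically. If $n$ is odd, suppose that the principal minor omitting the index $1$ is invertible. Then $s_2=\dots=s_n=0$ solves for $t_2,\dots,t_n$ as multiples of $r=t_1$, and implies $s_1=0$. If $n=4$, suppose that $Q_{13}\neq0$. Then $s_1=s_3=0$ solves for $t_1,t_3$, and the identity gives $s_2=t_4P$ and $s_4=-t_2P$, where $P$ is a unit times $\Pf Q$ along $t=0$. The remaining equation is $P=0$.

At a tangential joint the equation is $s_e=0$. There is a first order deformation of $f$, trivial away from $e$, with $ds_e\neq0$. For order $2$, choose analytic coordinates in which the branches are $x=y^2$ and $x=0$, and take $(u^2+2\epsilon u,\,u+v+\epsilon)$ on $uv=0$. For order $3$, the branches are $x=\xi(y)$ and $x=0$ in linear coordinates, and we take $(\xi(u)+\epsilon\xi'(u)/u,\,u+v)$ on $uv=\epsilon$.

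The differentials of the cycle equations and of the chosen $s_i$ are independent combinations of the $dt_e$ at their own nodes. They vanish on the deformations just described and on variations of the cross-ratios. So all our equations have independent differentials, and define a smooth germ in $\mathcal M$, of dimension $g$ by a count of equations. No $t_e$ vanishes identically on it. For $n$-fold joints this follows from the conditions on the $v_i$. For contact of order $3$, it holds because $s_e=0$ is a nontrivial condition along $t_e=0$. Thus the germ is $\mathcal Z$.

If there is a non-elliptic block, then after moving the nodes, $f_*[C]$ has a component of multiplicity one, so the smoothings are birational. A smoothing of a necklace is an immersion, and \'etale covers of curves of smaller genus move in dimension less than $g$. For three or four elliptic curves at a joint, a non-birational smoothing would cover a genus $2$ curve. Such a curve is rigid, so the image of $f$ would be irreducible, which it is not. For five elliptic curves, the divisors $\sigma_i=0$ contain curves with a non-elliptic block.
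\end{proof}

Let $X,Y$ be blocks, not both elliptic, with genera adding up to $g$. Let $\Tan(X,Y)$ be the space of maps $C_1\cup C_2$ with one node, where $C_1\in X$ and $C_2\in Y$ have distinct images, and $s=0$ at the node. Each component has dimension $g-1$ and dominates $X\times Y$ modulo translations of the factors. Its general point is a tangential joint. This follows from Lemma \ref{general} if $Y$ is elliptic. Otherwise, it holds because higher contact along a whole curve in $C_1\times C_2$ would make the images translates of one another, glued at corresponding points. So each component lies in the closure of a unique block. We call these blocks the \emph{products} of $X$ and $Y$.

Conversely, suppose that a divisor in the closure of a block $Z$ generically consists of unions $C_1\cup C_2$ with one node, where $C_1\in X$ has genus at least $3$ and $C_2\in Y$. By dimension it is a component of $\Tan(X,Y)$, so $Z$ is a product of $X$ and $Y$.

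\begin{lem}\label{normal}
If $g\geq4$, every point of $\Tan(X,Y)$ lies in the closure of exactly one block. Two non-elliptic blocks have a unique product.
\end{lem}

\begin{proof}
One of the $2g-1$ equations of $\mathcal M$ is $ts$; replace it by $s$. The resulting germ meets $t=0$ in dimension $g-1$. Its other points are birational maps, as $f_*[C]$ has a component of multiplicity one. So it is a complete intersection of dimension $g$. It is smooth in codimension one by Lemma \ref{general}(2) and Proposition \ref{smoothing}, hence normal and irreducible.

For non-elliptic $X,Y$, the tangency locus in a general $C_1\times C_2$ is an ample divisor, hence connected. The only case in which we must remove points with equal images is $X=Y$ of genus $2$. What remains there is open in the graph of the hyperelliptic involution.
\end{proof}

Three blocks, no two of them parallel elliptic, have a well-defined $3$-fold joint block, since the space of such joints is irreducible. The same goes for $4$-fold joints of $D_1,D_2,F_1,F_2$, where $F_1,F_2$ are parallel elliptic blocks and $D_1,D_2$ are not parallel to them. A \emph{bridge} is a chain $D_1\cup T\cup D_2$ with $T\in H(L,m)$, where $D_1,D_2$ are members of blocks, attached at the two ramification points of $T$ and transverse to its image. Bridges with given data form a family of pure dimension $g-1$.

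\begin{lem}\label{divisors}
Let $Z$ be the block of a single joint.
\begin{enumerate}
\item Suppose that the joint is $3$-fold and that $D_1,D_2$ touch as in a tangential joint. Then it lies on a component of $\Tan(W,D_3)$ in $\overline Z$, for a product $W$ of $D_1$ and $D_2$.
\item Suppose that the joint is $4$-fold and that $D_1,D_2,D_3$ are pairwise transverse. Then it lies on a component of $\Tan(W,D_4)$ in $\overline Z$, where $W$ is their $3$-fold joint block.
\item The $4$-fold joint block of $D_1,D_2,F_1,F_2$ depends on $(F_1,F_2)$ only through $(L,m)$. It is the only block whose closure contains a component of the corresponding family of bridges, and it contains all of them.
\end{enumerate}
\end{lem}

Here and below, lying on a component includes lying in its closure.

\begin{proof}
For (1), use a component of $\sigma_3=0$. It is not contained in $r=0$, and $\sigma_1,\sigma_2$ are units. For (2), use $t_4=0$, where $(t_1,t_2,t_3)$ is to first order a kernel vector of a skew $3\times3$ matrix with nonzero off-diagonal entries. In (3), the divisor $t_2=0$ has $t_1=0$, since otherwise $F_1\cup\pp^1\cup F_2$ would have local degree $1$. Generically $t_3t_4\neq0$ on it, so it is a component of the family of bridges. Conversely, degenerating $T$ shows that every such component contains the $4$-fold joints for all splittings. Proposition \ref{smoothing} concludes the proof.
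\end{proof}

The next lemma allows us to change a splitting when only one of its members takes part in a joint.

\begin{lem}\label{exchange}
Let $f$ be a tangential joint of a non-elliptic curve with $F_1$, or a $4$-fold joint of $D_1,D_2,F_0,F_1$ with $F_0$ parallel to $F_1$. Let $(F_1,F_2)$ run through the splittings of $(L,m)$, keeping the rest of $f$ fixed, and let $W(F_1)$ be the block of $f$. Call $(F_1,F_2)$ and $(F_1',F_2')$ \emph{linked} if some product of $W(F_1),F_2$ is also a product of $W(F'_1),F'_2$. Then any two splittings are joined by a chain of linked ones.
\end{lem}

\begin{proof}
Let $e$ be the node on $F_1$, with parameter $t$. Let $a_k$ be the coefficient of $u^k$ in $x$, where $u$ is the coordinate on the other branch. Attach $F_2$ at a nonzero $2$-torsion point $e'$ of $F_1$. We first describe $\mathcal Z$ at this new map. Let $\mathcal Z_1\subset\mathcal N$ be the smooth germ defined by the equations of the original joint, with maximal ideal $\mathfrak m$. Both $t_{e'}$ and the position $\nu\in F_1$ of $e'$ are coordinates on it. Put $\mu=a_2t^2$.

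We claim that $a_kt^k\in\mathfrak m\mu$ for $k\geq3$. For contact of order $2$, $a_2$ is a unit. For order $3$, the divisor $t=0$ on $\mathcal Z_1$ is the subscheme $t=a_2^2=0$ of $\mathcal N$, so $t$ is a unit times $a_2^2$. At a $4$-fold joint, $dx$ vanishes modulo $(t_1,t_2)$ away from $D_1,D_2$. So the $a_k$ lie in this ideal, and so does $s$ at the node of $F_0$, whose vanishing makes $t_1$ a unit times $t_2$. By \eqref{bubble}, $x/t_2$ tends to a function of degree $2$ ramified at $e$, so $a_2/t_2$ is a unit. This proves the claim.

On the side of $F_1\cup F_2$, the principal part of $x$ at $e$ is $\sum a_kt^kv^{-k}$. Modulo the ideal $I=(a_kt^k)_{k\geq1}$, the form $dx$ is holomorphic there with zero $a$-periods, hence zero. The equation $s_e=0$ now gives $a_1t\in(\mu)+\mathfrak mI$, so $I=(\mu)$ by Nakayama's lemma. Thus $dx=\mu\alpha$ on this side. On the central $F_1$, the form $\alpha$ has a triple pole, zero $a$-period, and $\mathrm{Res}(y\alpha)=0$, so it is a nonzero multiple of $d\wp$. Hence $s_{e'}=\mu\sigma$, where $\sigma$ has a simple zero in $\nu$. It follows that $\mathcal Z=\{\sigma=0\}$ is smooth.

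The divisor $t_{e'}=0$ shows that $\mathcal Z$ belongs to a product of $W(F_1)$ and $F_2$. Varying only $t_{e'}$ gives a curve in $\mathcal Z$ along which the rest of $f$ is fixed and $F_1\cup F_2$ is smoothed to $T\in H(L,m)$. As $\alpha$ is exact, $T$ is attached at a Weierstrass point $w$. By algebraicity, the closure of our product contains a whole component of the curve of pairs $(T,w)$, which dominates $H(L,m)$. Applying the same local description at its other limits, we see that every splitting is linked to one of the two orderings of a balanced splitting. These two are linked by Lemma \ref{balanced}.
\end{proof}

\subsection{Degenerations in codimension one}
Fix a countable algebraically closed field $k_0$ over which all our data are defined. A stable map of genus $g$ is \emph{almost general} if the divisor $f_*[C]$ lies in no $k_0$-subvariety of dimension at most $g-2$ of its continuous system. The word \emph{generic} also refers to $k_0$.

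\begin{lem}\label{classification}
Let $f$ be almost general of ample class, and a limit of maps from smooth curves to possibly varying abelian surfaces. Then every contracted subcurve has genus zero, and $f$ is of one of the following types.
\begin{enumerate}
\item[(a)] A tree whose non-contracted components are members of blocks, with distinct images.
\item[(b)] A necklace with trees attached, whose components have distinct images; the necklace is not a single elliptic curve.
\item[(c)] A tree, one of whose components is an \'etale double cover of a genus $2$ curve.
\item[(d)] The part $\Theta$ of $C$ over some elliptic curve is connected of genus $2$, or has two connected components of genus $1$.
\end{enumerate}
In types (b)--(d), the image components are independent generic curves whose genera add up to $g-1$, and the unspecified non-contracted components are members of blocks.

Suppose that $f$ lies in the closure of a block $X$. Then $f\in X$; or $g=3$ and $f$ is an \'etale double cover; or $f$ is a generic point of a divisor of $\overline X$ consisting of necklaces, tangential joints, $3$-fold joints, or bridges.
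\end{lem}

We call these four kinds of divisors \emph{principal}.

\begin{proof}
Curves of geometric genus $k$ on $A$ move in dimension $k$. So the genera of the distinct image components add up to $g$ or $g-1$. The first case is (a). In the second, the image components are generic. They are immersed, any two meet transversally at smooth points, and no three meet. By Riemann--Hurwitz, the remaining unit of genus gives (b), (c), (d), or a contracted subcurve of genus one. Such a subcurve would meet one branch or two transverse ones. Its neighborhood in a smoothing would then normalize a deformation of a smooth or nodal germ, and could not have positive genus.

Now let $f\in\overline X$, so that no separating node is transverse. In type (a), trees of the given blocks glued at arbitrary points depend on $g$ parameters. Each node between non-contracted components imposes one condition, and each maximal contracted subtree with $n$ branches lowers the dimension of the family of images by $n-2$. So there is at most one joint, and it is tangential or $3$-fold. In types (b) and (c) nothing can be attached.

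In type (d), the other components can only be attached to $\Theta$, at points where $f|\Theta$ is not an immersion. Hence $\Theta$ is connected, and since its local degree is not $1$, at least two components are attached. A singular $\Theta$ consists of isogenies and at most one contracted $\pp^1$, and allows only one attachment. So $\Theta$ is smooth and $f$ is a bridge. All four families have dimension $g-1$, so $f$ is generic in its family.
\end{proof}

\begin{lem}\label{necklace smooth}
The necklace in type (b) and the double cover in type (c) each lie in the closure of a unique block.
\end{lem}

\begin{proof}
The double cover is an immersion, so $\mathcal M$ is smooth of dimension $3$ there, while such covers move in dimension $2$. For the necklace, Proposition \ref{smoothing} applies unless it is an irreducible curve with tangent branches at the node $p\sim q$. In that case every normal form vanishing at $p$ vanishes at $q$. So the normalization has genus $2$, and $p,q$ are conjugate. The branches are not flexes and are exchanged by a point reflection, so their contact has order $2$.

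It suffices to show that the tangent space to $\mathcal M$ has dimension at most $3$. By tangency, the normal form of a first order deformation has no poles, so after a translation it is zero. Choose analytic coordinates with branches $x=y^2$ and $x=0$. The deformation is $(u^2+\epsilon x_1,\,u+v+\epsilon y_1)$ on $uv=c\epsilon$. The two branch equations give $x_1(0,0)=2c$ and $x_1(0,0)=0$. So $c=0$, and the deformation only slides $p$ and $q$ with equal velocities.
\end{proof}

\section{Specialization to a given surface}\label{sec:spec}

\subsection{Merging blocks}
The following counterpart of Lemma \ref{normal} will be proved in \S\ref{sec:ram}.

\begin{claim}\label{key}
Let $X$ be a block of genus at least $7$ with $e_F(X)\geq3$, and let $F_1$ be an elliptic block parallel to $F$. Then $X$ and $F_1$ have a unique product.
\end{claim}

Assume the claim, and let $A,\beta,g$ be as in Theorem \ref{main}, with $g\geq4$. A \emph{state} is a finite multiset of blocks whose genera add up to $g$, whose classes add up to $\beta$, and whose lattices span $\hh_1(A,\zz)$. We consider three kinds of moves on states:
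\begin{enumerate}
\item[(P)] replace two blocks by one of their products;
\item[(J)] replace three blocks by their $3$-fold joint block, or replace $D_1,D_2,F_1,F_2$ by their $4$-fold joint block;
\item[(S)] replace two parallel elliptic blocks by another splitting of the same $(L,m)$.
\end{enumerate}

\begin{prop}\label{merging}
There is a function $\rho$ from states to irreducible components of $V_g^\circ(A,\beta)$, invariant under all moves, such that $\rho(\{X\})=X$.
\end{prop}

\begin{proof}
\emph{Step 1.} Suppose that the state $S$ contains a non-elliptic block. We show by induction on $n=|S|$ that all maximal sequences of (P) moves end at the same block, which we call $\rho(S)$. For $n=2$ this is Lemma \ref{normal} or Claim \ref{key}. Indeed, if $S=\{X,F_1\}$, then $A$ is not simple, so $g\geq8$, and $e_F(X)=\beta\cdot F\geq 3$.

Let $n\geq3$, and call two first moves equivalent if their results have the same $\rho$. Moves on disjoint pairs commute. Moves on pairs sharing one block are equivalent if their joints can be placed at distinct points of that block. To see this, form the configuration with both joints. The locus where both nodes persist has codimension two. So the divisors $t_1=0$ and $t_2=0$ exhibit its block as the result of a further (P) move after either of the given ones.

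Distinct points can be found unless both moves attach parallel elliptic blocks at the same ramification point. This makes all first moves equivalent, except possibly when $S=\{X,F_1,\dots,F_{n-1}\}$ with all $F_i$ parallel. In that case, fix a general member of $X$. A move is then given by a pair $(F_i,z)$, with $z$ a zero of $dx$. For $i\neq j$, it is equivalent to $(F_j,z')$ by the above if $z'\neq z$, and by Lemma \ref{exchange} if $z'=z$. This completes the induction. Lemma \ref{exchange} also shows that $\rho(S)$ is invariant under (S).

\emph{Step 2.} We check invariance under (J) for the same states. If the joint involves a non-elliptic block, Lemma \ref{divisors}(1),(2) writes the move as a sequence of (P) moves. Otherwise, attach a non-elliptic block $X$ of $S$ to $D_1$ by a tangential joint at another point. Smoothing the two joints in either order shows that the resulting block is a product of $X$ with the given joint block, and is also a joint block involving a product of $X$ with $D_1$. This reduces us to the first case.

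\emph{Step 3.} Let all blocks of $S$ be elliptic. For each $F$, at least two of them are not parallel to $F$; otherwise the lattice condition would give $\beta\cdot F\leq1$. So (J) moves exist. We show that they all give the same value, which we call $\rho(S)$.

Suppose that only two directions occur. Lemma \ref{exchange} lets us exchange any block in the joint for a parallel one outside it, and such exchanges connect all (J) moves.

Suppose that at least three directions occur. Any two triples of pairwise non-parallel blocks are connected by exchanges of one block. Two triples differing in one block give the same value, by Lemma \ref{divisors}(2) applied to a $4$-fold joint on their union. Such a joint exists: for four distinct directions, $\Pf Q$ has four zeros. Lemma \ref{divisors}(2) also handles $4$-fold moves, except those on two parallel pairs $E_1,E_2,F_1,F_2$. For these, add a block $G$ in a third direction. The $5$-fold joints on these five blocks form a dense open subset of $M_{0,5}$ up to translation, so they define a single block $Z$. Along $r=0$, the function $\sigma_i$ is proportional to the Pfaffian omitting $i$, and at a general zero of one of these Pfaffians the others are nonzero. Thus $Z$ is a product of any one of the five blocks with the $4$-fold joint block of the others. Omitting $G$ and omitting $E_2$ reduces us to a move already treated.

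Finally, given an (S) move, choose a $4$-fold move involving both of its blocks. Lemma \ref{divisors}(3) gives the invariance.
\end{proof}

\subsection{Genus three}

\begin{prop}\label{genus3}
If $A$ has Picard number at most $3$, for instance if $A$ is simple, then $V_3^\circ(A,\beta)$ is empty or irreducible.
\end{prop}

\begin{proof}
For $f\in V_3^\circ$, the kernel $P$ of $J(C)\to A$ is an elliptic curve, complementary to $A^\vee\subset J(C)$. Hence $\beta$ has type $(1,d)$, and $J(C)$ is obtained by gluing $A^\vee$ to $P$ along $P[d]$ \cite[\S12.1]{BL04}. If $d=2$, then $V_3^\circ$ is open in the continuous system. Let $d\geq3$. The gluing defines a map from $V_3^\circ/A$ to the modular curve $X(d)$, whose nonempty fibers are $\{f,-f\}$ by the Torelli theorem. If $V_3^\circ$ is reducible, a component $X$ therefore has $X/A$ birational to $X(d)$. An automorphism of $C$ acting trivially on $A^\vee$ fixes $P[d]$, so is trivial. Thus the curves $C$ form a family over an open subset of $X(d)$.

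Choose a Galois cover $B\to X(d)$ over which they are mapped into a fixed linear system. We obtain a smooth surface $\pi:S\to B$ and a surjective map $f:S\to A$. Let $\xi\neq0$ be a real $(1,1)$-class on $A$ orthogonal to $\mathrm{NS}(A)$. Then $f^*\xi$ is orthogonal to all curves on $S$, so it lies in
$$\hh^1(B,R^1\pi_*\rr)=\big(\hh^1(B)\otimes\hh^1(A)\big)\oplus\hh^1(B,j_*\hh^1(P)),$$
where $j$ is the inclusion of the locus of smooth fibers. This is an orthogonal sum of Hodge structures \cite{Zu79}. The first component of $f^*\xi$ vanishes, because $\pi_*f^*:\hh^3(A)\to\hh^1(B)$ is induced by the constant map $B\to\mathrm{Pic}(A)$. The Galois group changes $f$ by maps $B\to A$, which do not affect the second component. So that component descends to $\hh^1(X(d),j_*\hh^1(P))$, which has no $(1,1)$-part \cite{Sh72}. Hence $f^*\xi=0$, contradicting the surjectivity of $f$.
\end{proof}

\subsection{Reduction of Theorem \ref{main} to Claim \ref{key}}

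\begin{proof}[Proof of Theorem \ref{main} assuming Claim \ref{key}]
Part (1) follows from part (2) and \cite[Theorem 1.1]{Za22}. For part (2), choose a family of polarized abelian surfaces over a smooth curve $\Delta$, with fiber $(A,\beta)$ at $o$, passing through a general point of moduli. After a base change, the components of $V^\circ_g$ over the generic point are geometrically irreducible. The locus of immersions is smooth over $\Delta$, so each component of $V_g^\circ(A,\beta)$ lies in the closure $\overline Z$ of one of them, taken in the relative space of stable maps.

Embed the relative continuous system in $\pp^N\times\Delta$, and cut $\overline Z$ with $g-1$ generic hyperplanes. By Bertini's theorem, the generic fiber of the section is a geometrically irreducible curve. The fiber $B_o$ of its closure is nonempty and connected, by Zariski's connectedness theorem, and consists of almost general maps. Any component of $V_g^\circ(A,\beta)$ in $\overline Z$ meets the hyperplanes in a curve of immersions. That curve lies in $B_o$, since the total section has dimension at least $2$ everywhere.

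If $g=3$ and $A$ is simple, Lemmas \ref{classification} and \ref{necklace smooth} show that any point of $B_o$ lies in the closure of a block. So $V_3^\circ(A,\beta)\neq\emptyset$, and Proposition \ref{genus3} finishes the proof. Assume from now on that $g\geq4$.

Associate a state $S(f)$ to $f\in B_o$ by taking blocks containing its components. Treat the necklace in type (b) and the cover in type (c) as a single block, using Lemma \ref{necklace smooth}. In type (d), replace $\Theta$ by any splitting with the same lattice and degree. Each component of $f$ is itself almost general. So by Lemma \ref{general}(2), the only other ambiguity is a genus $3$ component lying on two blocks $W,W'$. Glue this component to a general member of another block $Y$ of the state, at a point where $s=0$. Lemma \ref{normal} shows that some product of $W,Y$ is a product of $W',Y$. Thus $\rho(S(f))$ is well defined. In particular, $V_g^\circ(A,\beta)\neq\emptyset$.

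We claim that $\rho(S(f))$ is constant on each irreducible curve in $B_o$. Let $f'$ be a very general point of the curve, and $f$ any point. If $f'$ is not of type (a), its image is constant along the curve, because such images form finitely many families of dimension $g-1$. A given image supports only finitely many maps of types (b) and (c). So the curve consists of maps of type (d), with constant lattice and degree on $\Theta$, and we may take $S(f)=S(f')$. If $f'$ is of type (a), its non-contracted components specialize to almost general maps $f_i$ in the closures of their blocks. We may take $S(f)$ to be the union of the corresponding multisets $S(f_i)$. By Lemmas \ref{classification} and \ref{divisors}(3), $S(f')$ is then obtained from $S(f)$ by moves (P) and (J). The claim follows.

Since $B_o$ is connected, $\rho(S(f))$ is constant on it. At an immersion lying on a component $X$ of $V_g^\circ(A,\beta)$, its value is $X$. So $\overline Z$ contains at most one such component.
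\end{proof}

\section{Ramification points over an elliptic curve}\label{sec:ram}

\subsection{Two connectedness statements}
Let $X$ and $F_1$ be as in Claim \ref{key}; in this section $g\geq7$ denotes the genus of $X$. For a non-elliptic block $Y$, let $R(Y)\to Y$ be the finite cover parametrizing the zeros of $dx$, which we call \emph{ramification points}. Then $R(X)=\Tan(X,F_1)$. The \emph{color} of a point of $R(X)$ is the block given by Lemma \ref{normal}. It is locally constant, and we must show that there is only one color.

At a boundary point, we speak of the ramification points of nearby smooth curves. This is unambiguous along principal divisors, where $\overline X$ is generically smooth by Proposition \ref{smoothing} and Lemma \ref{divisors}(3). Elsewhere we work on the normalization. A non-contracted component is \emph{vertical} if $x$ is constant on it. In local degree $2$, three ramification points tend to a vertical elliptic tail, four to a vertical component of a necklace, and six to a vertical middle component of a bridge. They vary continuously as long as the local degree remains $2$.

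\begin{lem}\label{stein}
Let $Y$ be a block of genus $k\geq6$ with $e_F(Y)\geq3$. Cut $\overline Y$ by $k-1$ generic hyperplanes of the continuous system, and let $B$ be a smooth cover of this curve over which the ramification points are sections.
\begin{enumerate}
\item Call two sections \emph{neighbors} if, in some stable fiber, they pass through the same point or meet the same vertical component. Any two sections are joined by a chain of neighbors.
\item Every section passes, in some stable fiber, through a locus of local degree at least $3$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S\to B$ be the family. At a general point of $B$, the normal form $\eta$ is general in $\hh^0(K_C)$.

(1) Resolve the Gauss map $dx/dy:S\dashrightarrow\pp^1$. If its Stein factorization were nontrivial, it would be ramified over $\pp^1$, and all the curves would have a flex with a fixed tangent direction. As in Lemma \ref{general}(3), this is impossible for general $\eta$. So the fiber over $0$ is connected. It consists of the sections and of curves in fibers over $B$. The only components of stable fibers on which $dx/dy$ vanishes identically are the vertical ones, by \eqref{bubble}.

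(2) Let $z$ be a section, and let $S\to D\to A/F$ be the Stein factorization of $x-x(z)$. If the local degree along $z$ is always $2$, then $z$ is the only curve dominating $B$ in its connected component of the fiber over $0$. So a general curve $C$ maps to $D$ with degree at most $2$. Degree $1$ would make $B$ a family of translates. In degree $2$, Lemma \ref{general}(3) forces $D\to A/F$ to be unramified, contradicting $e_F(Y)\geq3$.
\end{proof}

\subsection{Elliptic tails}
We show that the three points on a vertical tail have the same color, by making a fourth point approach them.

\begin{lem}\label{mixing}
Let $(U,0)$ be a normal surface germ mapping to $\overline X$, generically into $X$. Suppose that the central curve has a vertical elliptic tail $F_2$, attached at a node $uv=t$, with $v$ a coordinate on $F_2$. Suppose also that on the other branch the power series of $x$ in $u$, without its constant term, is a nonzero function on $U$ times a series $\tilde x$, and that:
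\begin{enumerate}
\item at $0$, the series $\tilde x$ has finite order at least $3$;
\item generically along each component of $t=0$, the critical points of $\tilde x$ are simple;
\item where $t\neq0$, ramification points of different colors near $F_2$ are distinct.
\end{enumerate}
Then along each component of $t=0$, the three points on the tail have the same color.
\end{lem}

\begin{proof}
After a finite base change, let $z_1,\dots,z_n$ be the ramification points on the tail or in the neck $|u|<\varepsilon$; by (1), $n\geq4$. Along a component of $t=0$, three of them are nonzero $2$-torsion points of the tail. The others, which we call \emph{outer}, have distinct nonzero values of $u$.

Filling in the disc with coordinate $v$ gives a family of elliptic curves over $U$, with origin $v=0$. The tail and the neck map to it, injectively if $t\neq0$. Let $w_i$ be the image of $z_i$. By Abel's theorem, $\sum w_i$ is given by an integral over $|u|=\varepsilon$ of the elliptic logarithm against a bounded logarithmic derivative. Since $v=t/u$, this sum tends to the origin at $0\in U$.

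Choose a resolution of $U$ on which the $w_i$ are sections, with nonempty exceptional divisor. On each exceptional curve $\Gamma$ they are maps to $F_2$ with sum zero. Choose $\Theta=\sum m_\Gamma\Gamma$ with all $m_\Gamma>0$ and $\Theta\cdot\Gamma\leq0$. Then $q(w)=\sum m_\Gamma\deg(w|\Gamma)$ is a positive semidefinite quadratic form. The divisors $D_i=\{w_i=0\}$ and $D_{ij}=\{w_i=w_j\}$ satisfy $D_i\cdot\Theta=q(w_i)$ and $D_{ij}\cdot\Theta=q(w_i-w_j)$.

Suppose that the conclusion fails along a component $N$ of $t=0$. Split the indices into sets $I,J$ with no color in common, each containing a tail point of $N$. Let $i\in I$ and $j\in J$. By (2) and (3), the non-exceptional part of $D_{ij}$ is the part of $\operatorname{div}t$ along which both points are outer. Hence $D_{ij}-\min(D_i,D_j)$ is effective and exceptional, and so
$$q(w_i)+q(w_j)-q(w_i-w_j)\geq\max(D_i,D_j)\cdot\Theta .$$
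Moreover, $\max(D_i,D_j)\cdot\Gamma\geq0$ for each $\Gamma$, because this divisor is $D_i$ or $D_j$ plus an effective divisor not containing $\Gamma$. The left sides add up over $I\times J$ to $-2q(\sum_Iw_i)\leq0$. Therefore $\max(D_i,D_j)\cdot\Gamma=0$ for all $i,j,\Gamma$.

If some $w_i$ is nonconstant on the exceptional divisor, start where $N$ meets it and walk to a first curve $\Gamma$ on which one of them, say $w_i$ with $i\in I$, is nonconstant. Take a tail point $j\in J$. Neither $D_i$ nor $D_j$ contains $\Gamma$, so $\max(D_i,D_j)\cdot\Gamma\geq D_i\cdot\Gamma>0$, a contradiction. So all the $w_i$ are constant there. An outer point of $N$ is then outer along all of $t=0$. Its coordinate $u$ is a nowhere vanishing holomorphic function on $U\setminus\{0\}$ that tends to zero at $0$. This is impossible on a normal surface.
\end{proof}

\begin{lem}\label{fourfold}
Suppose that $X$ is the block of a $4$-fold joint at which exactly one branch is tangent to $F$, and that this branch is an elliptic curve $F_2$. Then the three points on $F_2$ have the same color along every principal divisor through the joint on which $F_2$ is a tail.
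\end{lem}

\begin{proof}
Let $F_2$ be the fourth branch, and blow up the ideal of the $t_i$. Over the joint we obtain the line $\pp(\ker Q)$. At a point $t$ of this line, $x$ rescales to the function $x_t$ given by \eqref{bubble}. It has at most three simple poles, and $x_t'(\zeta_4)=0$. At the point $t_4=0$, the function $x_t'(\zeta_4)$ of $\zeta_4$ is proportional to $\Pf Q$, so its zero is simple. Hence the linear form $t\mapsto x_t''(\zeta_4)$ vanishes at exactly one point, where $t_4\neq0$. There $x_t$ has degree $3$, so the other $t_i$ are nonzero too.

Near that point the curves off the exceptional divisor belong to $X$, and Lemma \ref{mixing} applies. Along the rest of the line, the rescaled $x$ has local degree $2$ around $F_2$, so the three points vary continuously. The strict transform of any divisor through the joint meets this part of the line.
\end{proof}

\begin{lem}\label{neck}
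Let $Y$ be a block of genus at least $5$, with a divisor of bridges $D_1\cup T\cup D_2$ in which $T$ is not vertical. The ramification points tending to the nodes $D_i\cap T$, for $D_i$ not vertical, all lie on one irreducible component of $R(Y)$. This component contains a multiple zero of $dx$.
\end{lem}

\begin{proof}
Degenerate to a $4$-fold joint with general attaching points on $D_1,D_2$, and blow up as above. The pencil $x_t$ contains $\zeta+1/\zeta$, whose only critical points are $\zeta_1,\zeta_2=\pm1$. So the critical points of the pencil away from the nodes form the graph of a function $\zeta\mapsto t$. This is a smooth connected curve, along which the ramification divisor is smooth. The general $x_t$ has a simple pole at $\zeta_i$ if $D_i$ is not vertical, so no ramification points tend to that node. Hence the points in question are limits of points of this curve, and lie on one component.

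One of the ends, say $D_2$, is not elliptic. Move its node to a zero of $dx$ on $D_2$, and take a general normal surface germ through this point of $\overline Y$. Neither node can be smoothed alone, since $T$ would have local degree $1$ in its own direction. So the only boundary divisor here consists of bridges. The total space is normal at the node $D_2\cap T$, and $dx$ defines a Cartier divisor on it. By Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2}, this divisor stays connected after the node is removed. Along the bridge divisor, some of its branches lie at the node and the others at smooth points of $D_2$. Two branches of different kinds must therefore meet on a smooth curve.
\end{proof}

\begin{prop}\label{tails}
Along a component $N\subset\overline X$ of $\Tan(X',F_2)$, with $F_2$ vertical, the three points on $F_2$ have the same color.
\end{prop}

\begin{proof}
We identify $N$ with a component of $R(X')$. The block $X'$ has genus at least $6$, and $e_F(X')=e_F(X)$. Apply Lemma \ref{stein}(2) to a section in $N$. By Lemma \ref{classification} and Lemma \ref{general}(3),(4), a point $z$ of local degree at least $3$ in a fiber is one of the following:
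\begin{enumerate}
\item[(i)] a multiple zero of $dx$ on a member of $X'$;
\item[(ii)] a double zero of $dx$ on a genus $2$ block in a principal divisor, away from the nodes;
\item[(iii)] a point on the contracted component of a $3$-fold joint without vertical branches;
\item[(iv)] a node of a bridge between non-vertical components.
\end{enumerate}
In case (i), attach $F_2$ at $z$ and apply Lemma \ref{mixing} to a general surface through this point of $\overline X$. Lemma \ref{neck} reduces (iv) to (i). In case (iii), $z$ is a critical point of the function $x$ in \eqref{bubble}. Attaching $F_2$ there gives a $4$-fold joint on $N$, and we apply Lemma \ref{fourfold}.

In case (ii), if the divisor consists of bridges, first degenerate to a $4$-fold joint. Attaching $F_2$ at $z$ gives a configuration on $N$, with a tangential joint of order $3$, and Proposition \ref{smoothing} describes $\overline X$ there. The divisor on which $F_2$ remains a tail is finite over the germ of $\overline{X'}$. The other boundary divisors through this point are principal. On each of them, the four ramification points near $F_2$ lie on a general member of a block of genus at least $3$, so they are distinct. Hence Lemma \ref{mixing} again applies to a general surface.
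\end{proof}

\subsection{Necklaces}

\begin{prop}\label{necklaces}
Along a principal divisor of necklaces in $\overline X$, the four points on a vertical component $F_2$ have the same color.
\end{prop}

\begin{proof}
Once the components are fixed up to translation, a necklace is given by the following \emph{variables}: two points on each non-elliptic component, and the difference of the two nodes (the \emph{side}) on each elliptic one. They are subject to the condition that the polygon closes up in $A$. We pass from one divisor to another through points where $F_2$ keeps two transverse nodes, so that its four points vary continuously. We repeatedly use the following consequence of \eqref{kirchhoff}: if $e$ lies on the cycle, all transverse nodes persist along $s_e=0$.

\emph{Step 1: we may assume that some component is not elliptic.} Otherwise there are $g-1\geq6$ elliptic components, and adjacent ones are not parallel. Choose consecutive $C_0,C_1,C_2,C_3$ different from $F_2$. Let the side of $C_2$ tend to zero. The other sides can be kept nonzero, since after deleting any two components we still have two adjacent ones, which span $A$. In the limit, $C_1,C_2,C_3$ meet a contracted $\pp^1$, and $C_2$ is a tail.

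By Lemma \ref{ambient} and \eqref{bubble}, the equation $s_2=0$ solves for $t_3$, and \eqref{kirchhoff} solves for the transverse nodes. So $\overline X$ is smooth here, with $t_1,t_2$ among the coordinates. On the divisor $s_1=0$ we generically have $t_1t_3\neq0$, as $Q_{12}Q_{23}\neq0$. If also $t_2\neq0$, it is a divisor of necklaces with a block of genus $3$, as desired.

If not, $C_1\cup C_3$ is smoothed to a genus $2$ curve $T$. By rigidity $T$ covers an elliptic curve, and $C_2$ is attached at a ramification point of this cover. Such maps move in dimension $g-1$, so $\overline X$ contains a whole component of their family. Move the node $e=C_0\cap T$ to the other ramification point. The remaining nodes can be kept distinct and transverse, by the same spanning argument. On a component of $s_e=0$ through this point, the nodes $e$ and $C_2\cap T$ do not both persist, since that locus has dimension $g-2$. Neither is smoothed alone, since $T$ would have local degree $1$. We obtain a divisor of necklaces with a component of genus $4$, which is birational by the rigidity argument of Proposition \ref{smoothing}.

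\emph{Step 2: we may assume that there are only two components.} Otherwise, let $e$ be a node between a non-elliptic component $D$ and a component $D'\neq F_2$. Move $e$ to a general point of their tangency locus. We check that the remaining variables can be kept nondegenerate. Projecting the closing condition to $A/F$ gives one equation on the non-vertical variables, and the side of $F_2$ is then determined up to finitely many choices. The two variables adjacent to $F_2$ are non-vertical. Any degeneracy condition, other than the vanishing of this side, omits one of the two, which can be used to solve the equation. So such conditions fail generically.

If the side of $F_2$ vanished identically, any two non-vertical variables would always have parallel tangent directions. This is impossible if there are at least three, since the remaining point of $D$ then moves independently of a second variable. If there are exactly two, the necklace is $D\cup D'\cup F_2$, with $D'$ a translate of $\pm D$. But $D,D'$ are independent generic curves whose genera add up to $g-2\geq5$.

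On a component of $s_e=0$ through our point, $e$ is smoothed for dimension reasons. This gives a divisor of shorter necklaces.

\emph{Step 3.} Now the necklace is $D\cup F_2$, with $D$ general of genus $g-2\geq5$, and nodes $p,q\in D$ moving along a curve in $D\times_{A/F}D$. We claim that this curve has a point where $p$ is a ramification point and $q\neq p$. Lift $x$ to $x':D\to E'$, surjective on $\hh_1$. Then $x'(p)-x'(q)$ is constant, and the claim is clear if it is nonzero. If it is zero, the loop of the necklace adds nothing to the lattice in $A/F$, so $\deg x'=e_F(X)\geq3$. By Lemma \ref{general}(3), the monodromy of $x'$ is primitive and contains a transposition, so it is the symmetric group. Hence the complement of the diagonal in $D\times_{E'}D$ is irreducible, and the claim follows.

At such a point, Lemma \ref{general}(3),(4) shows that $q$ is transverse and that the nodes are distinct on $F_2$. By Lemma \ref{ambient}, $t_q$ is a unit times $t_ps_p$, and $\overline X$ is smooth, with $t_p$ and $a=(dx/du)(p)$ among the coordinates. As $s_p\in(a,t_p)$, the principal parts of $x$ on $F_2$ give
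$$dx=t_p(a\,\alpha_1+t_p\,\alpha_2)$$
there. On the central fiber $\alpha_i=d\phi_i$, where $\phi_i$ has a pole of order exactly $i$ at $p$ and at most a simple pole at $q$. Then $1,\phi_1,\phi_2$ span the very ample system $|2p+q|$, so $\alpha_1,\alpha_2$ have no common zero. Thus the ramification divisor $a\alpha_1+t_p\alpha_2=0$ is smooth along the connected curve $F_2\setminus\{p,q\}$ in the central fiber. Our four points tend to this curve, so they lie on one component of $R(X)$.
\end{proof}

\subsection{Proof of Claim \ref{key}}
By Lemma \ref{stein}(1), it suffices to show that neighbors have the same color. The fibers are listed in Lemma \ref{classification}.

Suppose first that two sections pass through the same point, not on a vertical component. On a smooth fiber there is nothing to prove. On the contracted component of a $3$-fold joint this does not happen: the poles of $x$ are simple, and so are its critical points, being zeros of a Pfaffian. At a smooth point of another component, Lemma \ref{general}(3) shows that we have a double zero on a genus $2$ block. Attach $F_1$ there, after degenerating to a $4$-fold joint in the case of a bridge. The resulting configuration lies in the closures of both colors, so they agree by Proposition \ref{smoothing}. At a node of a necklace or a tangential joint, $x$ is unramified on both branches. The two points are then $u\sim\pm c\sqrt t$ with $t$ a coordinate, so monodromy exchanges them. Nodes of bridges are covered by Lemma \ref{neck}.

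Suppose now that two sections meet the same vertical component. Tangential joints and necklaces are covered by Propositions \ref{tails} and \ref{necklaces}. At a $3$-fold joint, move the two other branches until they touch. The local degree stays $2$, and Lemma \ref{divisors}(1) reduces us to Proposition \ref{tails}. If the vertical component is an end of a bridge, degenerate to a $4$-fold joint and apply Lemma \ref{fourfold}.

Finally, let the vertical component be the middle of a bridge. Degenerate to the $4$-fold joint of a balanced splitting; the local degree stays $2$. One of the ends is not elliptic, so we may take the ends transverse. By Lemma \ref{divisors}(2) and Proposition \ref{tails}, each of the two triples of Weierstrass points has a single color. The loop of Lemma \ref{balanced} lifts to a path of bridges that starts and ends near this joint. It exchanges one point of each triple and keeps the others in their own triples, so the two colors agree. This proves Claim \ref{key}, and with it Theorem \ref{main}. \qed

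\end{document}
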